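\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\dd}{{\rm d}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cB}{{\cal B}}
\newcommand{\bH}{\bar{\cal H}}

\begin{document}

\begin{center}
{\bf\large The Attainable Spectra of Inflationary Magnetogenesis}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\hrule
\begin{abstract}
We determine which magnetic spectra the $f^2F^2$ model can generate if the theory stays weakly coupled and the electromagnetic energy fraction stays below $R$. Using a family of exactly solvable couplings, we prove that on a band of cosmological scales every continuous positive spectral shape can be produced from the vacuum, to any accuracy, when $H/M_P$ is small enough. Only the amplitude is restricted: the rms vector potential cannot exceed $\sqrt{6R}\,M_P\,a_{\rm rh}$. Every shape reaches $4/9$ of this limit for instant reheating, $3/4$ for long matter-like reheating, and the whole of it for long radiation-like reheating. One explicit coupling gives a flat spectrum of $10^{-11}$~G from Mpc scales downwards, for $R=10^{-2}$ and reheating at $10$~MeV, if conductivity is negligible until then. We also show that the $10^{-13}$~G field previously attributed to stochastic noise does not lie on Mpc scales, and we derive a floor on the induced curvature perturbation that no scalar sector can cancel.
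\end{abstract}
\hrule

\section{Introduction}

Gamma-ray observations of blazars point to magnetic fields in cosmic voids \cite{NV}. A recent conservative limit is $B\gtrsim2\times10^{-17}$~G for long coherence lengths \cite{blazar}. Inflation is a natural origin for such fields, provided conformal invariance is broken \cite{TW}. The standard way to break it is the coupling $f^2F_{\mu\nu}F^{\mu\nu}$ \cite{Ratra}. Perturbative control then requires $f\ge1$, and the electric field must not dominate the energy density. For a power law $f\propto a^{-n}$, these two conditions leave negligible fields on Mpc scales \cite{DMR}.

Talebian, Nassiri-Rad and Firouzjahi \cite{TNF} argued that stochastic noise changes this conclusion. They found that the coarse-grained magnetic field relaxes to an equilibrium, and inferred a present field of $10^{-13}$~G at 1~Mpc with small backreaction.

Other work has gone beyond a single power law. Piecewise power laws and magnetogenesis during reheating give larger fields \cite{FJS,FN,KS}. A maximal spectral slope has been derived for brief departures from a power law \cite{Atkins}, and general upper limits were obtained in \cite{FM,GK,SP}. The closest result to ours is that of Shtanov and Pavliuk \cite{SP}. They bounded the field at one wavenumber in order of magnitude, and argued that a narrow peak, prepared with an additional parity-violating coupling, nearly saturates their bound. These works do not say which spectra the model can produce.

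Here we answer that question under the two conditions used in \cite{TNF}, weak coupling and small backreaction. We show that a single integral inequality is necessary, and that it is also sufficient up to a factor $c\ge4/9$ in amplitude. For long radiation-like reheating $c\to1$, so the characterization is sharp. Necessity is a precise form of the known limits. Sufficiency, for all shapes and with the kinetic coupling alone, is our main result.

The construction uses the solvable potentials of Bargmann and Crum \cite{Bargmann,Crum}, which are related to Krein's strings with rational spectral density \cite{DM}. Inverse scattering has been applied before to cosmological spectra \cite{HHJ,SF} and to time-varying optical media \cite{Castaldi}. What is needed in addition is to keep $f\ge1$ and to control the energy of all excited modes at all times, while bringing the amplitude to its limit.

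Section~\ref{model} sets up the model and gives the upper bound. Section~\ref{stoch} locates the stochastic equilibrium field in wavenumber. The solvable couplings are built in Section~\ref{solvable} and used in Section~\ref{today} to obtain the present field. Section~\ref{curv} treats the curvature perturbation, and Section~\ref{concl} concludes. The estimates behind the main result are in Appendix~\ref{app}.

\section{The Model}
\label{model}

We take ${\cal L}=-\frac14f^2F_{\mu\nu}F^{\mu\nu}$ in a flat FLRW universe. As in \cite{TNF}, $f$ is a prescribed function of conformal time $\eta$. In Coulomb gauge the mode function of each polarization obeys
\begin{equation}
A_k'=\frac{\Pi_k}{f^2},\qquad \Pi_k'=-k^2f^2A_k,
\label{eom}
\end{equation}
with $fA_k\to e^{-ik\eta}/\sqrt{2k}$, up to a phase, in the far past. We write $\cP_X=k^3|X_k|^2/\pi^2$ for the spectrum of $X$ summed over polarizations.

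Inflation is de Sitter, $a=-1/(H\eta)$, until $\eta_e$. It is followed by a stage with constant $w\in(-\frac13,\frac13]$, which ends at $\eta_*\ge\eta_e$. Conductivity is neglected before $\eta_*$. At $\eta_*$ the plasma forms, $f=1$, and the magnetic flux freezes. With $a=1$ today and $a_*\equiv a_{\rm rh}=a(\eta_*)$, the present magnetic spectrum is
\begin{equation}
\cP_B(k)=k^2\,\cP_A(k,\eta_*).
\end{equation}
We study a band $k_1\le k\le k_2$ that is outside the horizon at $\eta_*$. We write $\cH=a'/a$, and $\bH(\eta)$ for its largest value up to time $\eta$.

The energy of a mode is measured by
\begin{equation}
\cE_k=\frac{|\Pi_k|^2}{f^2}+k^2f^2|A_k|^2\ \ge\ k,
\end{equation}
where $k$ is the zero-point value. The backreaction condition $\rho_{\rm em}\le R\rho$ becomes
\begin{equation}
U(\eta)\equiv\int_0^{K}\frac{k^2\dd k}{\pi^2}\,(\cE_k-k)\ \le\ g^2,
\qquad g(\eta)\equiv\sqrt{6R}\,M_P\,a'(\eta).
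\label{back}
\end{equation}
On our backgrounds $g$ is nondecreasing: $g\propto a^2$ during inflation and $g\propto a^{(1-3w)/2}$ afterwards.

The integral needs a cutoff (see \cite{NSV} for a comparison of prescriptions). Let $V(\eta)$ be the total variation of $f'/f$ up to time $\eta$. Modes with $k\gg V$ remain in the adiabatic vacuum, as Eq.~\eqref{adiab} shows. We take
\begin{equation}
K=\Lambda\,(k_2+\bH+V),
\end{equation}
with any fixed $\Lambda\ge4$. This counts excited subhorizon modes too, so it is stricter than the superhorizon cutoff of \cite{TNF}.

\subsection{Upper bound on the amplitude}

Let $\|A\|^2=\int_{k_1}^{k_2}\cP_A\,\dd k/k$. The zero-point term of the band is at most $v^2$, with $v=k_2^2/2\pi$. Condition \eqref{back} and $f\ge1$ therefore give $\|A'\|\le g+v$ and $\|A\|\le(g+v)/k_1$. Use the second inequality at some time $\eta_i$ and integrate the first from there:
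\begin{equation}
\|A(\eta_*)\|\le\sqrt{6R}\,M_P\Big[a_*-a(\eta_i)+\frac{a'(\eta_i)}{k_1}\Big]+v\Big(\eta_*-\eta_i+\frac1{k_1}\Big).
\label{faraday}
\end{equation}
If $\eta_i$ is the time at which $k_1$ leaves the horizon, the square bracket equals $a_*$. The last term is of order $k_2^2/k_1$, and is negligible against $M_Pa_*$ on cosmological scales. Dropping it, we have
\begin{equation}
\int_{k_1}^{k_2}\frac{\dd k}{k}\,\frac{\cP_B(k)}{k^2}\ \le\ 6R\,M_P^2a_*^2 .
\label{upper}
\end{equation}
This is the argument of \cite{FM,SP}, with the constant retained. It uses only the first of Eqs.~\eqref{eom}, so it does not depend on the quantum state or on currents in the second.

\section{Stochastic dynamics and the coherence length}
\label{stoch}

In \cite{TNF} the normalized magnetic field, coarse-grained at $k=\varepsilon aH$, obeys
\begin{equation}
\dd\boldsymbol\cB=b_\nu\boldsymbol\cB\,\dd N+D_\nu\,\dd\boldsymbol W .
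\end{equation}
For $f\propto a^{-n}$, at leading order in slow roll, $\nu=n-\frac12$, $b_\nu=|\nu|-\frac52$ and $D_\nu\propto\varepsilon^{-b_\nu}$. When $b_\nu<0$ the variance tends to $3D_\nu^2/2|b_\nu|$. This variance was identified there with the power at 1~Mpc.

The scale of the field can be read from the same equation. By Appendix~A of \cite{TNF}, the noises at two points a distance $r$ apart have correlation $j_0(\varepsilon aHr)$. Starting from $\boldsymbol\cB=0$ at $N=0$,
\begin{equation}
\langle\boldsymbol\cB(0)\cdot\boldsymbol\cB(\boldsymbol r)\rangle
=3D_\nu^2\int_0^N\dd N'\,e^{2b_\nu(N-N')}\,j_0\big(\varepsilon a(N')Hr\big).
\end{equation}
Changing variable to $k=\varepsilon a(N')H$ gives the spectrum
\begin{equation}
\cP_{\cB}(k)=3D_\nu^2\Big(\frac{k}{\varepsilon aH}\Big)^{-2b_\nu},\qquad k<\varepsilon aH .
\end{equation}
The parameter $\varepsilon$ cancels, and what remains is the usual power law. The equilibrium variance is the integral of this blue spectrum, and it is dominated by the modes that crossed the cutoff last. Fujita, Mukaida and Tada \cite{FMT} noted the corresponding fact for axion couplings.

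Take the parameters of \cite{TNF}: $n=2$, $H=10^{-5}M_P$, $\varepsilon=8\times10^{-3}$, and instant reheating with $a_*=5\times10^{-29}$. The equilibrium field then has a present wavelength of order $100$~m. At a wavelength of 1~Mpc the amplitude is lower by $k/\varepsilon a_eH\simeq4\times10^{-21}$, which gives about $10^{-33}$~G.

No other coupling can restore the claimed value in that setting. Equation~\eqref{upper} limits the rms field at wavelengths above 1~Mpc to $6\times10^{-28}\sqrt R$~G. This remains true if only superhorizon modes are counted in \eqref{back}. One then applies \eqref{faraday} from the time at which the band has crossed the cutoff, and the initial term is still negligible.

\section{Exactly solvable couplings}
\label{solvable}

Let $Q(u)$ be a real monic polynomial of degree $d\ge3$, with simple roots, that is positive for $u\ge0$. We can write
\begin{equation}
Q(k^2)=\prod_{j=1}^d(k^2+\kappa_j^2),\qquad {\rm Re}\,\kappa_j>0,
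\end{equation}
where the set $\{\kappa_j\}$ is closed under complex conjugation. With $x=\eta_0-\eta>0$, and $W$ the Wronskian in $x$, define
\begin{equation}
f=F\varphi(x),\qquad
\varphi=\frac{W_s}{W_c}\equiv\frac{W[\sinh\kappa_1x,\dots,\sinh\kappa_dx]}{W[\cosh\kappa_1x,\dots,\cosh\kappa_dx]} .
\label{fQ}
\end{equation}

\subsection{Regularity}

Neither Wronskian vanishes for $x>0$. Suppose one of them vanished at $x_0$. Some nonzero combination $y$ of its entries would then vanish there together with its first $d-1$ derivatives. Since $y$ is even or odd, the same would hold at $-x_0$. Also $Q(-\partial_x^2)y=0$. Extend $y$ by zero outside $[-x_0,x_0]$ and integrate by parts:
\begin{equation}
0=\int_{-x_0}^{x_0}\bar y\,Q(-\partial_x^2)y\,\dd x=\int\frac{\dd k}{2\pi}\,Q(k^2)\,|\hat y(k)|^2>0 .
\end{equation}
This is a contradiction.

Complex conjugation permutes the columns of $W_s$ and $W_c$ in the same way, so $\varphi$ is real. At large $x$ both sets of entries approach $e^{\kappa_jx}/2$, so $\varphi\to1$ exponentially. Hence $\varphi$ is smooth and positive for $x>0$.

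\subsection{Mode functions}

Let $L_c\psi=W[\cosh\kappa_1x,\dots,\cosh\kappa_dx,\psi]/W_c$, and define $L_s$ in the same way with $\sinh$. Both are monic differential operators of order $d$. Crum's theorem \cite{Crum} states that if $-\partial_x^2\psi=k^2\psi$, then $L_c\psi$ solves the Schr\"odinger equation with energy $k^2$ and potential $-2\partial_x^2\ln W_c$.

Expanding the determinants along their last column gives
\begin{equation}
L_c1=\lambda\varphi,\qquad L_s1=\lambda/\varphi,\qquad \lambda=(-1)^d\prod_j\kappa_j .
\label{L1}
\end{equation}
Thus $\varphi$ is a zero-energy solution, and the potential equals $f''/f$. This is the potential in the equation for $fA_k$. Moreover,
\begin{equation}
\Big(\partial_x-\frac{\partial_x\varphi}{\varphi}\Big)L_c=L_s\,\partial_x ,
\label{inter}
\end{equation}
because both sides are monic of order $d+1$ and annihilate $1$ and every $\cosh\kappa_jx$.

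Write $L_{c,s}\,e^{zx}=p_{c,s}(x,z)\,e^{zx}$. As $x\to\infty$, the coefficients of both polynomials $p_{c,s}$ converge exponentially to those of $q(z)=\prod_j(z-\kappa_j)$. Note that $|q(ik)|^2=Q(k^2)$. The vacuum solution of \eqref{eom} is therefore
\begin{equation}
fA_k=\frac{e^{ikx}\,p_c(x,ik)}{\sqrt{2k}\,q(ik)},\qquad
\frac{\Pi_k}{f}=-ik\,\frac{e^{ikx}\,p_s(x,ik)}{\sqrt{2k}\,q(ik)},
\label{modes}
\end{equation}
where the second formula follows from \eqref{inter}.

Near $x=0$, the span of the $\sinh\kappa_jx$ has a basis $x^{2l-1}(1+O(x^2))$, $l=1,\dots,d$, because the Vandermonde determinant of the $\kappa_j^2$ is nonzero. The span of the $\cosh\kappa_jx$ similarly has a basis $x^{2l-2}(1+O(x^2))$. Counting powers in the determinants gives
\begin{equation}
\varphi={\rm const}\times x^d\,(1+O(x^2)),
\end{equation}
and shows that the coefficient of $z^j$ in $p_{c,s}$ is $O(x^{j-d})$. The constant terms are given exactly by \eqref{L1}. For small $x$ and bounded $kx$, Eq.~\eqref{modes} then yields
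\begin{equation}
\Pi_k=\Pi_k^\infty e^{ikx}\,[1+O(kx)],\qquad
kf^2A_k=\Pi^\infty_k\,O(kx+x^{2d}),
\label{late}
\end{equation}
with $\Pi_k^\infty=-ikF\lambda/(\sqrt{2k}\,q(ik))$. The momentum therefore freezes, with the exact spectrum
\begin{equation}
\cP_{\Pi^\infty}(k)=\frac{F^2Q(0)}{2\pi^2}\,\frac{k^4}{Q(k^2)} .
\label{PPi}
\end{equation}
Its normalized shape is
\begin{equation}
S_Q(k)=\frac{k^4}{Q(k^2)}\bigg/\int_0^\infty\frac{k'^3\,\dd k'}{Q(k'^2)} .
\end{equation}

\subsection{Approximation of a given shape}
\label{dense}

Let $S>0$ be continuous on the band, with $\int_{k_1}^{k_2}S\,\dd k/k=1$. Put $u_0=2k_2^2$. Choose a continuous $h>0$ on $[0,u_0]$ with $h(k^2)=k^4/S(k)$ on the band. Make $h$ so large elsewhere that the rest of the interval contributes arbitrarily little to $\int k^3\dd k/h$.

By the Weierstrass theorem there is a polynomial $P$ with $P^2/h$ uniformly close to 1 on $[0,u_0]$. Take $Q$ proportional to $P^2+(u/u_0)^m$. The added term is at most $2^{-m}$ on the band. It also bounds the contribution of $u>u_0$ to the normalizing integral by $u_0^2/2(m-2)$. Adding a small positive constant makes the roots simple. For large $m$, the ratio $S_Q/S$ is thus as close to 1 as we wish, uniformly on the band.

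\section{Magnetic Fields Today}
\label{today}

It remains to convert the frozen momentum into vector potential. Suppose that $\Pi_k$ is conserved and has rms value $\Pi_*$. Weak coupling and \eqref{back} then require $f\ge\max\{1,\Pi_*/g\}$, and $A'=\Pi/f^2$ is largest when equality holds. During inflation this is the familiar law $f\propto a^{-2}$ \cite{KSW,SP}. Since $g\,\dd\eta=\sqrt{6R}\,M_P\,\dd a$, the final rms potential is $c\,\sqrt{6R}\,M_Pa_*$, where
\begin{equation}
c=\frac1{a_*}\int_0^{a_*}\min\Big\{\frac{g}{\Pi_*},\frac{\Pi_*}{g}\Big\}\,\dd a .
\label{c}
\end{equation}
We fix $\Pi_*$ by maximizing this expression over $\frac49g(\eta_*)\le\Pi_*\le g(\eta_*)$.

We join the two stages as follows. For a small time interval $\theta$ and a small number $\delta>0$, set $\eta_0=-\theta$ in \eqref{fQ}. Fix $F$ by
\begin{equation}
\int_0^\infty\cP_{\Pi^\infty}\frac{\dd k}{k}=(1-\delta)^2\,\Pi_*^2 .
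\label{Fnorm}
\end{equation}
The coupling is
\begin{equation}
f(\eta)=\begin{cases}F\varphi(-\theta-\eta), & \eta\le\eta_s,\\[2pt]
\max\{1,\ \Pi_*/g(\eta)\}, & \eta_s\le\eta\le\eta_*,\end{cases}
\label{full}
\end{equation}
where $\eta_s$ is the first time after $-2\theta$ at which the two expressions agree.

The second stage also amplifies new modes, and the first excites modes inside the horizon. Appendix~\ref{app} controls both effects in terms of two small parameters,
\begin{equation}
\mu_1=k_2\Big(\frac1{a_eH}+\eta_*-\eta_e\Big),\qquad
\mu_2=(1+N_2)\,\frac{H^2}{R\,M_P^2},
\end{equation}
where $N_2=\ln(a_eH/k_2)$. The first is small when the band is far outside the horizon at reheating. The second is small when fluctuations with energy density $H^4$ per e-fold do not backreact.

\medskip\noindent{\bf Theorem.} {\it Let $S>0$ be continuous on $[k_1,k_2]$ with $\int S\,\dd k/k=1$, and let $\delta_0>0$. There is a $\mu>0$, depending only on $S$ as a function of $k/k_2$, on $\delta_0$ and on $\Lambda$, with the following property. Whenever $\mu_1,\mu_2\le\mu$, some coupling of the form \eqref{full} has $f\ge1$ and satisfies \eqref{back} at all times $\eta\le\eta_*$, has $f(\eta_*)=1$, and produces from the vacuum a spectrum with}
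\begin{equation}
\left|\frac{\cP_B(k)}{6R\,c^2M_P^2a_*^2\,k^2S(k)}-1\right|\le\delta_0,\qquad k_1\le k\le k_2 .
\label{main}
\end{equation}

Appendix~\ref{app} proves this with $S_Q$ in place of $S$, for every admissible $Q$. Section~\ref{dense} then gives the general case. Lower amplitudes are obtained by lowering $R$, as long as $\mu_2\le\mu$.

\subsection{Dependence on reheating}

For all our backgrounds $0\le\dd\ln g/\dd\ln a\le2$. Choose $\Pi_*$ to be the value of $g$ at $a=2a_*/3$. The integrand of \eqref{c} is then at least $\min\{(3a/2a_*)^2,(2a_*/3a)^2\}$, whose average is $4/9$. Hence $c\ge4/9$ always.

If $g\propto a^p$ throughout and $\Pi_*=z^pg(\eta_*)$, the integral in \eqref{c} gives $z/(1+p)+(z^p-z)/(1-p)$. Its maximum is
\begin{equation}
c=\Big(\frac{1+p}{2}\Big)^{p/(1-p)} .
\end{equation}
Three cases are of particular interest.
\begin{itemize}
\item {\bf Instant reheating.} Here $p=2$ and $c=4/9$.
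\item {\bf Matter-like reheating.} Here $p=\frac12$ after inflation, and $c\to3/4$ as $a_e/a_*\to0$.
\item {\bf Radiation-like reheating.} The choice $\Pi_*=g(\eta_*)$ gives $c\ge1-2a_e/3a_*$. For a long stage, every shape therefore saturates \eqref{upper}.
\end{itemize}

\subsection{A scale-invariant example}

Take $\kappa_j=\kappa,2\kappa,3\kappa$. The Wronskians are elementary, and
\begin{equation}
\varphi=\frac{2\tanh^3\kappa x}{5-3\tanh^2\kappa x},\qquad
\int_0^\infty\frac{k^3\dd k}{Q}=\frac{1}{2\kappa^2}\Big(\frac9{40}\ln9-\frac4{15}\ln4\Big)\simeq\frac1{16.0\,\kappa^2}.
\end{equation}
The limiting spectrum on the band is
\begin{equation}
\cP_B^{1/2}\simeq4.0\,c\,B_*\,(\kappa\,{\rm Mpc})\,
\frac{k^3}{\sqrt{(k^2+\kappa^2)(k^2+4\kappa^2)(k^2+9\kappa^2)}} .
\end{equation}
Here we have used entropy conservation after reheating at temperature $T_{\rm rh}$, with $g_s$ entropy degrees of freedom, to define
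\begin{equation}
B_*\equiv\frac{\sqrt{6R}\,M_Pa_*}{\rm Mpc}\simeq3.3\times10^{-11}\,{\rm G}\ \sqrt R\,
\Big(\frac{10\,{\rm MeV}}{T_{\rm rh}}\Big)\Big(\frac{10.75}{g_s}\Big)^{1/3}.
\end{equation}
The spectrum is flat for $k\gg3\kappa$.

Consider $\kappa=1\,{\rm Mpc}^{-1}$, $R=10^{-2}$, and matter-like reheating ending at $10$~MeV. The plateau is then $1\times10^{-11}$~G, and the field at a wavelength of 1~Mpc is $8\times10^{-12}$~G. These are the limiting values for $\mu_{1,2}\to0$. With $H=10^{-5}M_P$, as in \cite{TNF}, and $k_2=2\pi/{\rm Mpc}$, the actual parameters are $\mu_1\sim10^{-4}$ and $\mu_2\sim4\times10^{-7}$.

\subsection{Summary of the results}

In the limit $\mu_{1,2}\to0$, a spectrum on the band is attainable if
\begin{equation}
\int\frac{\dd k}{k}\,\frac{\cP_B(k)}{(k\,{\rm Mpc})^2}\le c^2B_*^2,
\end{equation}
and only if the same inequality holds with $c=1$. For long radiation-like reheating the two conditions coincide. Flat spectra, multiple peaks and arbitrarily steep rises are all allowed. In particular, limits on the slope such as that of \cite{Atkins} belong to restricted classes of couplings and not to the model itself.

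A field of $10^{-13}$~G at wavelengths of 1~Mpc or more requires $T_{\rm rh}\lesssim10\sqrt R$~GeV. At the lowest reheating temperatures it can be exceeded by about two orders of magnitude.

\section{Curvature perturbations}
\label{curv}

Fujita and Yokoyama \cite{FY} limited the magnetic field through the curvature perturbation $\zeta$ that it induces. They assumed a power law for $A_k$ over the last e-fold, treated the field as an isocurvature fluid, and omitted its anisotropic stress. One may ask whether a general $f$, or a tuned scalar sector, can evade such a limit. Anisotropic stress is known to source $\zeta$ \cite{SL,SY}. We show that it gives a contribution that cannot be cancelled.

This section makes three assumptions, which are not needed elsewhere in the paper.
\begin{enumerate}
\item The metric is treated at leading order in gradients and linearly in its source. The gauge field is the only source of anisotropic stress, and it acts for a finite time.
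\item During that time the gauge field is a classical, homogeneous and isotropic Gaussian field, as in the stochastic formalism. It has two equal independent polarizations and negligible initial amplitude. The perturbations it induces have integrable correlations.
\item We have $f\ge1$, and the Hubble rate does not increase.
\end{enumerate}

Write the spatial metric on uniform-density slices as $a^2e^{2\delta N}(\delta_{ij}+h_{ij})$, with $h_{ij}$ traceless. Then $\zeta_{\boldsymbol k}=\delta N_{\boldsymbol k}-\frac14\hat k_i\hat k_jh_{ij}(\boldsymbol k)$. The scalar sector enters only through $\delta N$, which we leave arbitrary.

Let $\boldsymbol b=\nabla\times\boldsymbol A$, and let ${\rm TF}$ denote the trace-free part. The traceless Einstein equation is $(a^2h_{ij}')'=-2M_P^{-2}f^2(A_i'A_j'+b_ib_j)^{\rm TF}$. At late times $h_{ij}=-2\Sigma_{ij}/M_P^2$, where
\begin{equation}
\Sigma_{ij}=\int\dd\eta\;G\,f^2\,(A_i'A_j'+b_ib_j)^{\rm TF},\qquad
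G(\eta)=\int_\eta^\infty\frac{\dd\eta'}{a^2}.
\end{equation}
The integral $\int\dd^3r\,\langle\delta N(0)\Sigma_{ij}(\boldsymbol r)\rangle$ is an isotropic traceless tensor, so it vanishes. Hence $\delta N$ cannot interfere with $\Sigma_{ij}$ as $k\to0$. Isotropy also gives a factor $2/15$ for the projection of $\Sigma_{ij}$ on $\hat k_i\hat k_j$. The induced spectrum therefore satisfies
\begin{equation}
\lim_{k\to0}\frac{2\pi^2\cP_\zeta}{k^3}\ge\frac{I}{30M_P^4},\qquad
I=\int\dd^3r\,\langle\Sigma_{ij}(0)\Sigma_{ij}(\boldsymbol r)\rangle .
\end{equation}

Write the mode function as $A_k=u_1+iu_2$, with its phase chosen so that $u_2(\eta_*)=0$. Define
\begin{equation}
X_{rs}=\int Gf^2u_r'u_s'\,\dd\eta,\qquad Y_{rs}=k^2\int Gf^2u_ru_s\,\dd\eta .
\end{equation}
We evaluate $I$ by Wick's theorem with linear polarizations. For fixed $r,s$, each of the two equal-polarization pairs contributes $X^2+Y^2-\frac13(X+Y)^2$. Each of the two unequal pairs contributes $\frac12(X-Y)^2$. Thus
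\begin{equation}
I=2\int\frac{\dd^3k}{(2\pi)^3}\sum_{r,s}\Big[\tfrac13(X_{rs}+Y_{rs})^2+2(X_{rs}-Y_{rs})^2\Big]
\ge\frac{16}{7}\int\frac{\dd^3k}{(2\pi)^3}\,X_{11}^2,
\end{equation}
where the last step minimizes over $Y_{rs}$.

By Cauchy--Schwarz and $f\ge1$, we have $X_{11}\ge|A_k(\eta_*)|^2/\int^{\eta_*}G^{-1}\dd\eta$. The third assumption gives $G\ge1/(3a\,a')$, so the denominator is at most $3a_*^2/2$. Collecting the factors,
\begin{equation}
\lim_{k\to0}\frac{\cP_\zeta(k)}{k^3}\ \ge\ \frac{8}{945\,M_P^4a_*^4}\int\frac{\dd k'}{k'^8}\,\cP_B(k')^2 .
\label{floor}
\end{equation}
This floor does not involve the coupling, the slow-roll parameter or the reheating equation of state.

As an illustration, suppose $\cP_B\ge B^2$ on $[k_B,2k_B]$, and suppose the $k^3$ law extends to $k=0.05\,{\rm Mpc}^{-1}\ll k_B$. Requiring $\cP_\zeta\le2.1\times10^{-9}$ there gives
\begin{equation}
B\lesssim5\times10^{-12}\,{\rm G}\ (k_B\,{\rm Mpc})^{7/4}\Big(\frac{10\,{\rm MeV}}{T_{\rm rh}}\Big)\Big(\frac{10.75}{g_s}\Big)^{1/3}.
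\end{equation}
This is of the same order as the estimate of \cite{FY}. The gain is that \eqref{floor} holds for every $f\ge1$ and every scalar sector.

\section{Conclusion}
\label{concl}

Weak coupling and small backreaction restrict the $f^2F^2$ model through one number, the variance of the vector potential at reheating. Subject to that limit, the couplings \eqref{full} generate any spectral shape, with at least $4/9$ of the maximal amplitude and with all of it for long radiation-like reheating. Stochastic noise does not enlarge this set of spectra. Fields above $10^{-13}$~G on Mpc scales are attainable, but only with late reheating.

Several limitations remain. For a given history with $c<1$ we have not closed the gap between $c$ and 1. The threshold $\mu$ depends on the shape, and we have not computed it. The coupling is prescribed rather than derived from a scalar potential, and its backreaction is measured only by the energy fraction $R$.

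We also do not claim that these couplings pass every other test. A particular realization may induce much more curvature perturbation than the floor \eqref{floor}. Pair creation, or an early plasma, can lower the attainable amplitude by many orders of magnitude unless the charged particles are heavy at that time \cite{KA,SP}. The upper bound \eqref{upper} is unaffected by such currents. Finding the attainable spectra in their presence is a natural next problem.

\appendix
\section{Energy and spectrum for the joined coupling}
\label{app}

\subsection{Two estimates for a single mode}

From \eqref{eom},
\begin{equation}
(f^2\cE_k)'=k^2(f^4)'\,|A_k|^2 .
\label{mono}
\end{equation}
So $f^2\cE_k$ cannot increase while $f$ is nonincreasing.

For the second estimate, put $\omega=f'/f$ and $Z=2\,{\rm Re}(\bar A_k\Pi_k)$. Equations~\eqref{eom} give $\cE_k'=-\omega Z'$. The Wronskian condition $2|{\rm Im}(\bar A_k\Pi_k)|=1$ gives $\cE_k\ge k\sqrt{1+Z^2}$. Since $\omega\to0$ in the past, $|\omega|\le V$, and integration by parts yields $\cE_k-k\le2V\sup|Z|$.

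Let $m$ be the supremum of $\cE_k/k$ up to time $\eta$. Then $k(m-1)\le2V\sqrt{m^2-1}$, that is, $(m-1)/(m+1)\le4V^2/k^2$. Hence
\begin{equation}
k\ge4V(\eta)\quad\Longrightarrow\quad \cE_k\le\tfrac53k,\qquad \cE_k-k\le\frac{11V^2}{k}.
\label{adiab}
\end{equation}

\subsection{The first stage}

Use units with $k_2=1$, and take $\delta\le\frac12$. The letter $C$ denotes positive constants depending only on $Q$, $\Lambda$ and $k_1$. Constants $C_\theta$ may also depend on $\theta$. We choose $\delta$ first, then $\theta$ small, and finally $\mu$ small.

Put $\Gamma=\sqrt R\,M_P/H$ and $\cH_e=a_eH$. Then $\Gamma^{-2}\le\mu$ and $\cH_e\ge1/\mu$. From the definitions and \eqref{Fnorm},
\begin{equation}
g\ge\sqrt6\,\Gamma\bH^2,\qquad \Pi_*\ge\Gamma\cH_e^2,\qquad \Pi_*/C\le F\le C\Pi_* .
\label{basic}
\end{equation}
The first relation is an equality during inflation.

Let $\eta_1=-2\theta$, which corresponds to $x=\theta$. For $\eta\le\eta_1$, Eq.~\eqref{modes} gives
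\begin{equation}
\frac{\cE_k}{k}=\frac{|p_c|^2+|p_s|^2}{2Q(k^2)} .
\end{equation}
This is independent of $F$ and bounded by $C_\theta$. It tends to 1 exponentially as $x\to\infty$, uniformly in $k$. Since $K\le C_\theta$, we get $U\le C_\theta\,\eta^{-4}$. For small $\mu$ this is below $g^2=6\Gamma^2\eta^{-4}$.

In the same period $f\ge\Pi_*/C_\theta$, which exceeds both $1$ and $\Pi_*/g(\eta_1)$ for small $\mu$. As $\varphi\to0$ at $x=0$, the time $\eta_s$ exists and lies in $(\eta_1,-\theta)$. Also $g(-\theta)=g(\eta_e)/(\theta\cH_e)^2<\Pi_*$. So on $[\eta_1,\eta_*]$ the coupling is continuous and nonincreasing, and
\begin{equation}
f\ge\max\{1,\Pi_*/g\},\qquad f(\eta_*)=1 .
\label{flow}
\end{equation}

Let $\bar x=\max\{x,x(\eta_s)\}\le\theta$. For all $\eta\ge\eta_1$ we have
\begin{equation}
V\le C(\bar x^{-1}+\bH),\qquad f\le C\Pi_*\bar x^{\,d},\qquad g\ge\bar x^{-d}/C .
\label{three}
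\end{equation}
Before $\eta_s$, these follow from the small-$x$ form of $\varphi$ and from \eqref{flow}. After $\eta_s$, $f$ does not increase and $g$ does not decrease. The rate $\omega$ then equals $-2\cH$, $-\frac12(1-3w)\cH$ or $0$, on at most three successive intervals, and is monotonic on each. This gives the bound on $V$. The corners of $\ln f$ are convex, and may be rounded from above without affecting these estimates.

\subsection{Backreaction at later times}

Fix $\eta\ge\eta_1$ and put $k_\theta=4V(\eta_1)$, so that $1/\theta\le k_\theta\le C/\theta$. We divide the modes into three ranges.

\paragraph{(a) $k\le k_\theta$.} By \eqref{mono} and \eqref{late},
\begin{equation}
f^2\cE_k\le|\Pi_k^\infty|^2\,[1+C\theta(1+k)] .
\label{low}
\end{equation}
For $d\ge3$ the integral $\int\cP_{\Pi^\infty}\dd k$ converges. These modes therefore contribute at most $\Pi_*^2[(1-\delta)^2+C\theta]$ to $f^2U$.

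\paragraph{(b) $k_\theta<k\le4V(\eta)$.} Let $\eta_k\in[\eta_1,\eta]$ be the supremum of the times at which $4V<k$. By \eqref{adiab} and \eqref{mono}, $f^2\cE_k\le\frac53k\,f^2(\eta_k)$ at time $\eta$. At $\eta_k$ we have $k\le C(\bar x^{-1}+\bH)$, and there are two cases.

If $\bar x^{-1}\ge\bH$ there, then \eqref{three} gives $f(\eta_k)\le C\Pi_*k^{-d}$. Otherwise $\eta_k>\eta_s$, because $\bH\le1/\theta$ before $\eta_s$. In this case $k\le C\bH\le C\cH_e$, and \eqref{full} and \eqref{basic} give $f(\eta_k)\le C\Pi_*/(\Gamma k^2)$. The contribution to $f^2U$ is thus at most
\begin{equation}
C\Pi_*^2\bigg[\int_{1/\theta}^\infty k^{3-2d}\,\dd k+\frac1{\Gamma^2}\int_1^{C\cH_e}\frac{\dd k}{k}\bigg]
\le C\Pi_*^2\,(\theta^{2d-4}+\mu_2).
\end{equation}

\paragraph{(c) $4V(\eta)<k\le K$.} By \eqref{adiab}, these modes contribute at most $V^2K^2$ to $U$. By \eqref{three} and \eqref{basic},
\begin{equation}
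V^2K^2\le C(\bar x^{-4}+\bH^4)\le Cg^2(\theta^{2d-4}+\Gamma^{-2}).
\end{equation}

Adding the three ranges and using $f^{-2}\le g^2/\Pi_*^2$, we obtain
\begin{equation}
U\le g^2\big[(1-\delta)^2+C\theta+C\mu\big].
\end{equation}
This is less than $g^2$ for small $\theta$ and $\mu$, which proves \eqref{back} at all times.

\subsection{The final spectrum}

Let $k$ lie in the band. From \eqref{eom} and \eqref{low}, $|\Pi_k'|\le k\sqrt{f^2\cE_k}\le C|\Pi_k^\infty|$ for $\eta\ge\eta_1$. Since $\eta_*-\eta_1\le3\theta$, Eq.~\eqref{late} gives $\Pi_k=\Pi_k^\infty e^{ik\theta}[1+O(\theta)]$ throughout $[\eta_1,\eta_*]$. Therefore
\begin{equation}
A_k(\eta_*)=A_k(\eta_1)+J\,\Pi_k^\infty e^{ik\theta}\,[1+O(\theta)],\qquad
J=\int_{\eta_1}^{\eta_*}\frac{\dd\eta}{f^2}.
\end{equation}

After $\eta_s$, the integrand of $J\Pi_*$ is $\sqrt{6R}\,M_P$ times that in \eqref{c}. Before $\eta_s$, both integrands lie between $0$ and $1$ in this normalization, and $a(\eta_s)\le a_e/(\theta\cH_e)\le a_*\mu/\theta$. Hence
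\begin{equation}
J\Pi_*=\sqrt{6R}\,M_Pa_*\,[c+O(\mu/\theta)] .
\end{equation}
In particular $J\ge\Gamma/(C\Pi_*)$. By \eqref{low}, the initial term satisfies $|A_k(\eta_1)|\le C_\theta|\Pi_k^\infty|/\Pi_*^2$. Its size relative to the second term is thus at most $C_\theta/(\Gamma\Pi_*)\le C_\theta\mu$.

Using \eqref{PPi} and \eqref{Fnorm}, we conclude that
\begin{equation}
\cP_A(k,\eta_*)=(1-\delta)^2\,6R\,c^2M_P^2a_*^2\,S_Q(k)\,\big[1+O(\theta)+O(C_\theta\mu)\big],
\end{equation}
uniformly on the band. Taking $\delta$, $\theta$ and $\mu$ small, in that order, gives \eqref{main} with $S_Q$ in place of $S$. Together with Section~\ref{dense}, this proves the theorem.

\end{document}
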